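\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\pd}{\partial}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{openq}{Open Question}
\newtheorem{remark}{Remark}

\begin{document}

\title{Key agreement from a quantum random oracle requires deep queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two quantum parties share a random oracle and talk over a public classical channel. We show that they cannot agree on a secret key if the queries they make once the conversation has started form a bounded number of parallel batches. This holds even if their keys are allowed to differ, and whatever adaptive queries they make beforehand. With $q$ queries and $d$ batches, an eavesdropper making $(q/\epsilon)^{O((d+1)^2)}$ classical queries finds Bob's key as often as Alice does, up to an additive $\epsilon$. The bound does not depend on the number of rounds, on the length of the messages, or on the parties' quantum memory. The proof rests on a measure of correlation that is exactly preserved, on average, when the parties' states are conditioned on a transcript. The case of unrestricted $d$ remains open.
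\end{abstract}

\section{Introduction}

A random oracle is the standard idealization of a hash function, and key agreement is the most basic task of public-key cryptography. For classical parties the first does not suffice for the second: every protocol is broken with polynomially many queries~\cite{IR89,BM09}. Hosoyamada and Yamakawa~\cite{HY18} asked whether this remains true when the parties are quantum computers that query the oracle in superposition but exchange only classical messages. The answer is known to be yes if the two keys \emph{always} coincide~\cite{LLLL26}. If they may differ, even with negligible probability, the question is open.

An example shows where the difficulty lies. Alice applies a compressing random function to a uniform superposition, measures the output $y$, and announces it. She is left with the superposition of all preimages of $y$. Bob does the same. They now exchange a very large number of messages, each reporting the outcome of a weak measurement on the sender's state. Then they use what remains of their states as addresses for new queries, and talk again. Each party has made just two queries. Yet the eavesdropper, Eve, has no list of queries to learn, and she cannot prepare a copy of either state without inverting the function. Can such a protocol produce a secret key?

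It cannot. What limits the parties is the number of times they return to the oracle, and no amount of talking makes up for it.

\subsection{Our contributions}

{\bf An attack for any number of rounds.} We divide a protocol into two stages. During the \emph{preparation}, each party works alone and runs an arbitrary quantum algorithm with at most $q$ queries. During the \emph{conversation}, the parties exchange classical messages and process their quantum states. They may also query the oracle, in at most $d$ batches of at most $q$ parallel queries each. The timing and the contents of a batch may depend on everything that has happened before it. We call $d$ the \emph{online depth}.

\begin{theorem}[Main result, informal statement]
For every protocol of online depth $d$ there is an eavesdropper who makes $(q/\epsilon)^{O((d+1)^2)}$ classical queries and outputs Bob's key with probability at least $\Pr[\text{the two keys agree}]-\epsilon$.
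\end{theorem}

\noindent{\bf Lower bounds on depth.} It follows that there is no secure key agreement of constant online depth in the quantum random oracle model. With polynomially many honest queries, polylogarithmic online depth gives at most quasi-polynomial security. Security against $2^{\lambda^{\Omega(1)}}$ queries, where $\lambda$ is the security parameter, requires online depth $\lambda^{\Omega(1)}$.

\medskip

\noindent{\bf What is not proved.} The attack is polynomial only for constant $d$. So we answer the question of~\cite{HY18} for protocols of bounded online depth, and not for all protocols. Section~\ref{s:final} identifies the two steps at which $d$ enters.

\subsection{Related previous work}

{\bf Related work.} Impagliazzo and Rudich~\cite{IR89} and Barak and Mahmoody~\cite{BM09} break classical protocols by querying the oracle entries that the parties are likely to have used. Austrin et al.~\cite{ACC22} adapted this method to quantum protocols with perfect agreement. Their attack is unconditional if one party is classical, and relies on a conjecture otherwise. Li, Li, Li and Liu~\cite{LLLL26} broke all protocols with perfect agreement.

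For imperfect agreement, the known attacks restrict the interaction or the memory. Kitagawa, Nishimaki, Vill\'anyi and Yamakawa~\cite{KNVY26} treat protocols whose queries are classical before the last round, and constant-round protocols in which one party queries only classically. Turturean's proof~\cite{Tur26} of the Aaronson--Ambainis conjecture~\cite{AA14} led to two further results. Cakan, Khurana and Tomer~\cite{CKT26} and Cojocaru~\cite{Coj26} ruled out public-key encryption with classical keys. Cojocaru also broke two-message protocols in which Alice's memory is classical, or can be prepared again from a short description. He points to the superposition of preimages as a kind of memory that remains open.

None of these attacks covers protocols with imperfect agreement in which both parties query in superposition, keep the resulting states, and go on talking for many rounds. Ours does, for arbitrary states. On the other hand, the attacks above allow online computations of unbounded depth, so our theorem does not subsume them.

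Anshu, Landau and Liu~\cite{ALL22} and Ananth, Gulati and Lin~\cite{AGL24,AGL25} showed, in several settings, that classical communication cannot tell identical Haar random states or unitaries from independent ones. Theorem~\ref{t:decouple} is a statement of the same kind for a random function. Here the parties can simply compare one entry, so some entries have to be made public first.

\medskip

\noindent{\bf Our techniques.} We view transcripts as rectangles, as in the work of Romashchenko and Zimand~\cite{RZ19} on secret keys in algorithmic information theory. They bound the length of a key by the mutual information $I(a:b)$ of the parties' data, and show that conditioning on a transcript $t$ does not increase this quantity. A message-by-message proof would lose an error term in each round. They avoid the loss by treating $t$ as a whole, using only that the inputs consistent with it form a combinatorial rectangle.

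Rectangles have a quantum counterpart: given the oracle and the transcript, the joint state is a product. Mutual information, however, is the wrong quantity to follow. If both parties hold the state $N^{-1/2}\sum_x H_x|x\rangle$, where $H$ is a random table of signs, then a swap test reveals that their states are correlated, and a few classical queries by Eve do not change this. We follow another quantity, a squared norm built from the derivatives of the two states with respect to the oracle entries. On product states it is bilinear before squaring, and so messages preserve it exactly. It controls how the distribution of the transcript changes when Bob's oracle is gradually made independent of Alice's.

The other tools are standard or borrowed. We use the hybrid argument of~\cite{BBBV97}, and noise interpolation and biased Fourier expansions as in~\cite{OD14}. Induction on the batches with a hierarchy of thresholds was used for a single algorithm by Blanc, Docter, Strassle and Tan~\cite{BDST26}. For the preparation stage we use their simulator, together with a consequence of Turturean's theorem found in~\cite{CKT26,Coj26}.

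\medskip

\noindent{\bf Roadmap.} Section~\ref{s:prelim} fixes the notation and the model. Section~\ref{s:warmup} treats the simplest case by a direct computation. The main theorem is proved in Section~\ref{s:main}, with three lemmas deferred to Section~\ref{s:technical}. Section~\ref{s:final} contains comments and open questions.

\section{Preliminaries}\label{s:prelim}

\subsection{Polynomials on the cube}

The oracle is a uniformly random table $H\in\{-1,1\}^N$, and $H^x$ is the table $H$ with entry $x$ flipped. Vector spaces are real, Euclidean and finite-dimensional, with norm $|\cdot|$. We view every function of $H$, scalar or vector-valued, as a multilinear polynomial. We need the following facts.

\begin{enumerate}
\item Let $\pd_xf=\frac12(f|_{H_x=1}-f|_{H_x=-1})$. Then $f(H^x)=f(H)-2H_x\pd_xf$ and
\begin{equation}\label{e:leibniz}
\pd_x|f|^2=2\langle f,\pd_xf\rangle-2H_x|\pd_xf|^2 .
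\end{equation}

\item We write $\E_\rho$ for the expectation over \emph{$\rho$-correlated} tables $H,H'$. This means that the pairs $(H_x,H'_x)$ are independent, each bit is uniform, and $\E H_xH'_x=\rho$. For scalar $\varphi,\psi$, comparing Fourier expansions gives
\begin{equation}\label{e:interp}
\frac{d}{d\rho}\,\E_\rho[\varphi(H)\psi(H')]=\sum_x\E_\rho[\pd_x\varphi(H)\,\pd_x\psi(H')].
\end{equation}

\item Let $0\le\rho<1$ and $\sigma=\sqrt{1-\rho^2}$. Put
\[
\xi_x=(H_x-\rho H'_x)/\sigma,\qquad \xi'_x=(H'_x-\rho H_x)/\sigma .
\]
Condition on $H$, and possibly on some entries of $H'$. The remaining $\xi'_x$ are independent, with mean $0$ and variance $1$, so their products $\xi'_T=\prod_{x\in T}\xi'_x$ are orthonormal. Let $g$ and $g_x$ be polynomials in $H'$ of degree at most $D$, where $g_x$ does not depend on $H'_x$. With sums over the remaining entries, the conditional expectations satisfy
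\begin{align}
\sum_x\E|\pd_xg|^2&\le \frac{D}{\sigma^2}\,\E|g|^2,\label{e:P1}\\
\E\Big|\sum_x\xi'_xg_x\Big|^2&\le (D+1)\sum_x\E|g_x|^2.\label{e:P2}
\end{align}
The first inequality holds because $\pd_x\xi'_T=\xi'_{T\setminus x}/\sigma$ for $x\in T$. In the second, the coefficient of $\xi'_T$ is a sum of at most $D+1$ terms, one for each $x\in T$, and we apply Cauchy--Schwarz. Both inequalities also hold with the roles of $H$ and $H'$ exchanged.

\item For the preparation stage, and nowhere else, we use the following result.
\begin{theorem}[Turturean~\cite{Tur26}; see also {\cite[Theorem 2.2]{Coj26}}]\label{t:AA}
There is a constant $c_0>0$ such that every $g:\{-1,1\}^N\to[0,1]$ of degree at most $k\ge1$ has a variable $x$ with $\E(\pd_xg)^2\ge c_0\Var(g)^{5/2}/k^6$.
\end{theorem}
\end{enumerate}

\subsection{Protocols for key agreement}

A \emph{batch of width $q$} is an operator
\[
O_H=\sum_{|T|\le q}\Big(\prod_{x\in T}H_x\Big)P_T ,
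\]
where the $P_T$ are mutually orthogonal projections that sum to the identity and do not depend on $H$. Any $q$ parallel queries have this form, as one sees by writing the answer qubits in the Hadamard basis. Let $\Pi_x=\sum_{T\ni x}P_T$. Then $\sum_x|\Pi_xf|^2\le q|f|^2$. Applying Cauchy--Schwarz in the range of each $P_T$, we also get
\begin{equation}\label{e:width}
\Big|\sum_xe_x\otimes g_x\Big|^2\le q\sum_x|e_x|^2|g_x|^2\qquad\text{whenever }\Pi_xe_x=e_x\text{ for all }x.
\end{equation}
Since $O_{H^x}=O_H(I-2\Pi_x)$, we have
\begin{equation}\label{e:query}
\pd_x(O_Hf)=O_H(\pd_xf+e_x),\qquad\text{where }e_x=\Pi_x(H_xf-2\pd_xf).
\end{equation}
Here $\pd_xf+e_x=(I-2\Pi_x)\pd_xf+H_x\Pi_xf$, and therefore
\begin{equation}\label{e:bbbv}
|\pd_x(O_Hf)|\le|\pd_xf|+|\Pi_xf| .
\end{equation}
If some entries of the table are replaced by constants, these formulas remain valid for the other entries.

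\begin{definition}\label{d:protocol}
Let $q\ge\max\{d,2\}$. A \emph{$(q,d)$-protocol} has two stages.

In the \emph{preparation}, each party starts from a fixed unit vector and applies isometries, interleaved with at most $q$ batches of width $1$.

The \emph{conversation} is a finite rooted tree, each of whose inner vertices belongs to one party. At a \emph{message vertex}, the party applies linear maps $K_m$, one for each child, with $\sum_mK_m^{\top}K_m=I$, and announces the outcome $m$. At a \emph{query vertex}, which has one child, the party applies a batch of width $q$. Every path contains at most $d$ query vertices.

At the end, Alice and Bob measure their states and obtain keys $z_A$ and $z_B$. We denote the transcript by $t$.
\end{definition}

For a fixed table $H$, the unnormalized joint state at a vertex is a product $\alpha(H)\otimes\beta(H)$, and the vertex is reached with probability $|\alpha(H)|^2|\beta(H)|^2$. This is the rectangle property. The polynomials $\alpha$ and $\beta$ have degree at most
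\[
D=q+dq .
\]

\begin{remark}
The definition loses no generality. Private coins and private measurements can be purified. Probabilities depend only on the norms $|\alpha|$ and $|\beta|$, so each party's complex space can be regarded as a real space of twice the dimension. An oracle with $w$-bit outputs is a table of bits, and passing to that table multiplies $q$ by $w$ without changing $d$.
\end{remark}

\begin{remark}\label{r:normal}
We adopt two conventions. First, by inserting empty batches, which at most doubles $d$ and $q$, we assume that every path has exactly $d$ query vertices, and that the party making the $j$-th batch is the same on all paths. Second, we treat the final measurements as two more messages, which Eve does not see. Neither measurement depends on the outcome of the other.
\end{remark}

\section{Warm-up: one query for each party}\label{s:warmup}

We begin with a case in which the whole argument takes a few lines. Each party makes one query and then only talks. Thus Alice holds $\sum_xH_x\phi_x$ and Bob holds $\sum_xH_x\psi_x$, where the $\phi_x$ are pairwise orthogonal, as are the $\psi_x$, and $\sum_x|\phi_x|^2=\sum_x|\psi_x|^2=1$.

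\begin{proposition}
Suppose that $|\psi_x|^2\le\delta$ for all $x$. If Bob's table is replaced by an independent one, then the distribution of the transcript of any conversation changes by at most $2\delta$ in total variation.
\end{proposition}

\begin{proof}
A transcript $t$ acts on the two states by linear maps $A_t$ and $B_t$, and $\sum_tA_t^{\top}A_t\otimes B_t^{\top}B_t=I$. Put $\phi_{t,x}=A_t\phi_x$ and $\psi_{t,x}=B_t\psi_x$. The probability of $t$ with a common table, minus its probability with independent tables, is
\[
2\sum_{x\ne y}\langle\phi_{t,x},\phi_{t,y}\rangle\langle\psi_{t,x},\psi_{t,y}\rangle
=2\Big|\sum_x\phi_{t,x}\otimes\psi_{t,x}\Big|^2-2\sum_x|\phi_{t,x}\otimes\psi_{t,x}|^2 .
\]
Each squared norm on the right has the form $|(A_t\otimes B_t)v|^2$, with $v$ independent of $t$. Its sum over $t$ is therefore $|v|^2$. By orthogonality, each of the two terms sums to $2\sum_x|\phi_x|^2|\psi_x|^2\le2\delta$. So the $\ell_1$ distance is at most $4\delta$.
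\end{proof}

With independent tables the two keys are independent given $t$. Eve can then draw a key from Alice's conditional distribution, and she matches Bob as often as Alice does.

The number of rounds played no role, because the vector $\sum_x\phi_x\otimes\psi_x$ passes through the conversation just as a state does. In general, $\phi_x$ and $\psi_x$ become the derivatives $\pd_x\alpha$ and $\pd_x\beta$. Three issues then remain. The states have high degree, which we handle by interpolation. Some entries are queried heavily, so Eve has to learn them. Finally, the addresses of later queries depend on the oracle, which forces an induction on the batches.

\section{Main results}\label{s:main}

\begin{theorem}[The attack]\label{t:main}
There is an absolute constant $c$ with the following property. For every $(q,d)$-protocol and every $\epsilon\in(0,1/2)$, there is a computationally unbounded eavesdropper who sees the transcript $t$, makes at most $(q/\epsilon)^{c(d+1)^2}$ classical queries, and outputs $z_E$ such that the distributions of
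\[
(t,z_A,z_B)\qquad\text{and}\qquad(t,z_E,z_B)
\]
are within $\epsilon$ in total variation. In particular, $\Pr[z_E=z_B]\ge\Pr[z_A=z_B]-\epsilon$.
\end{theorem}

Here is an outline of the proof. We define an auxiliary protocol in which Alice and Bob have $\rho$-correlated tables, and some entries are made public before each batch. For $\rho$ close to $1$, this protocol is close to the real one as watched by Eve. For $\rho=0$, the keys are independent given the public data. The main work is to show that the value of $\rho$ hardly matters.

\subsection{The auxiliary protocol}

Fix thresholds $\delta_1,\dots,\delta_d>0$. Alice has a table $H$ and Bob has a table $H'$. They follow the original protocol, with one change: just before each batch, some entries are \emph{disclosed}. Every disclosed entry has an \emph{owner}, who announces its value in her or his own table. In all later queries both parties use the announced value. Queries made earlier are not affected.

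A \emph{position} $u$ is a vertex of the tree together with the disclosures made so far. It determines a partition of the entries into the sets $\sA$ and $\sB$, owned by Alice and by Bob, and the set $\sF$ of \emph{free} entries. Let $\one^A_u(H)$ be the indicator that $H$ has the announced values on $\sA$. Define $\one^B_u(H')$ likewise, and let $\one_u=\one^A_u\one^B_u$. Let $\alpha_u(H)$ and $\beta_u(H')$ be the vectors obtained by applying the parties' operators along the path to $u$. They are polynomials of degree at most $D$, and a disclosure does not change them. Position $u$ is reached with probability $\E_\rho[\one_u|\alpha_u|^2|\beta_u|^2]$. We drop the index $u$ when it is clear.

\medskip

\noindent\emph{The disclosure rule.} Suppose that at position $u$ Alice is about to make the $j$-th batch, with projections $\Pi_x$. (The rule for Bob is symmetric.) For uniform tables and $x\in\sF$, put
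\[
a=\E[\one^A|\alpha|^2],\qquad a_x=\E[\one^A|\pd_x\alpha|^2],\qquad
b=\E[\one^B|\beta|^2],\qquad b_x=\E[\one^B|\pd_x\beta|^2].
\]
The disclosed set is
\[
S=\{x\in\sF:\ \E[\one^A|\Pi_x\alpha|^2]>\delta_j\,a\}.
\]
It has at most $q/\delta_j$ elements. Alice owns the entries in $S^A=\{x\in S: ab_x\le a_xb\}$, and Bob owns those in $S^B=S\setminus S^A$. In words, an entry goes to the party whose state depends on it more. The rule does not depend on $\rho$.

\medskip

A \emph{cut} is the set of all positions at one stage of the protocol, such as just before the $j$-th disclosure. Let $\cU_0$ consist of the root, and let $\cU_j$ be the cut just after the $j$-th batch. For a given cut and functions $X_u(H,H')$, we write
\[
\langle X\rangle_\rho=\sum_{u\text{ in the cut}}\E_\rho[\one_uX_u].
\]
On every cut, $\langle|\alpha|^2|\beta|^2\rangle_\rho=1$.

\subsection{A quantity that messages preserve}

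\begin{definition}
For a position $u$ and vector-valued polynomials $f(H)$ and $g(H')$, let
\begin{align*}
G_u(f,g)&=2\sum_{x\in\sF}\pd_xf\otimes\pd_xg+\sum_{y\in\sA}H_y\,f\otimes\pd_yg+\sum_{y\in\sB}H'_y\,\pd_yf\otimes g,\\
J_u(f,g)&=\sum_{x\in\sF}|\pd_xf|^2|\pd_xg|^2+\sum_{y\in\sA}|f|^2|\pd_yg|^2+\sum_{y\in\sB}|\pd_yf|^2|g|^2,\\
W_u(f,g)&=|G_u(f,g)|^2+J_u(f,g).
\end{align*}
\end{definition}

For the rest of the paper we fix $\rho_0<1$, let $\rho$ range over $[0,\rho_0]$, and put
\[
\Lambda=\frac{D}{1-\rho_0^2}.
\]
Thus $\Lambda\ge D\ge q$, and the factor $D/\sigma^2$ in~\eqref{e:P1} is at most $\Lambda$. The next lemma plays the role that the inequality for transcripts plays in~\cite{RZ19}.

\begin{lemma}\label{l:rect}
The following statements hold, as do their analogues with the two arguments exchanged.
\begin{itemize}
\item[(a)] If $\sum_mK_m^{\top}K_m=I$, then $\sum_mW_u(K_mf,g)=W_u(f,g)$. The same identity holds for each summand of $J_u$.
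\item[(b)] If $\Pi$ is a fixed orthogonal projection, then $W_u(\Pi f,g)\le W_u(f,g)$.
\item[(c)] If $g$ has degree at most $D$, then $\sum_{z\in\sF}\E_\rho[\one_uW_u(f,\pd_zg)]\le\Lambda\,\E_\rho[\one_uW_u(f,g)]$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $W_u(f,g)$ is a sum of terms $|X(f,g)|^2$, where $X$ is $G_u$ or one of $\pd_xf\otimes\pd_xg$, $f\otimes\pd_yg$, $\pd_yf\otimes g$. For every fixed linear map $K$ we have $X(Kf,g)=(K\otimes I)X(f,g)$. This gives (a) and (b). For (c), condition on $H$ and on the entries of $H'$ in $\sB$, which determines $\one_u$. Now $X(f,g)$ is a polynomial of degree at most $D$ in the other entries of $H'$, and its derivative with respect to $H'_z$ is $X(f,\pd_zg)$. Apply~\eqref{e:P1}.
\end{proof}

On the cut $\cU_j$ we define
\[
\gamma_j=\max_{0\le\rho\le\rho_0}\big\langle W(\alpha,\beta)\big\rangle_\rho^{1/2},
\qquad
\Phi_j=\Big\langle\sum_{x\in\sF}|\pd_x\alpha|^2|\pd_x\beta|^2\Big\rangle_0 .
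\]
By Lemma~\ref{l:rect}(a), both numbers keep their values on any later cut that is reached by messages alone, however many. Note also that $\Phi_0\le\gamma_0^2$.

The next lemma says that $W$ controls the dependence on $\rho$. Its proof is in Section~\ref{s:interp}.

\begin{lemma}\label{l:interp}
Consider a finite family of triples $(u_i,f_i,g_i)$, where $f_i$ and $g_i$ have degree at most $D$. Let $m_i(\rho)=\E_\rho[\one_{u_i}|f_i|^2|g_i|^2]$ and $M=\sum_im_i$. Suppose that $\sum_i\E_\rho[\one_{u_i}W_{u_i}(f_i,g_i)]\le\omega^2$ for all $\rho\in[0,\rho_0]$. Then on this interval
\[
\sum_i|m_i'(\rho)|\le20\Lambda\,\omega\sqrt{M(\rho)}
\qquad\text{and}\qquad
\sqrt{M(\rho)}\le\sqrt{M(0)}+10\Lambda\,\omega .
\]
\end{lemma}

\subsection{The effect of one batch}

Suppose that Alice makes the $j$-th batch. On the cut just before the $j$-th disclosure, define
\begin{align*}
C_j(\rho)&=\Big\langle\sum_{x\in\sF\setminus S}|\Pi_x\alpha|^2|\pd_x\beta|^2\Big\rangle_\rho,\\
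R_j(\rho)&=\Big\langle\sum_{y\in S^A}|\alpha|^2|\pd_y\beta|^2+\sum_{y\in S^B}|\pd_y\alpha|^2|\beta|^2\Big\rangle_\rho .
\end{align*}
The first quantity measures how much Alice is about to query free entries on which Bob's state depends. The second measures how much each state depends on the entries that the other party is about to announce. If Bob makes the batch, we exchange the roles throughout.

The cost of a disclosure is given by the following lemma, proved in Section~\ref{s:disclose}. Its bound does not involve the number of disclosed entries, which may be much larger than $\Lambda$.

\begin{lemma}\label{l:disclose}
For each $\rho\in[0,\rho_0]$, the $j$-th disclosure increases $\langle W(\alpha,\beta)\rangle_\rho^{1/2}$ by at most $20\Lambda^{3/2}\sqrt{R_j(\rho)}$.
\end{lemma}

\begin{lemma}\label{l:batch}
Let $K=1600\Lambda^4$. For $j=1,\dots,d$,
\begin{gather}
C_j(0)\le D\delta_j,\qquad R_j(0)\le\sqrt{q\,\Phi_{j-1}/\delta_j},\qquad
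\sqrt{\Phi_j}\le\sqrt{\Phi_{j-1}}+\sqrt{D\delta_j},\label{e:ideal}\\
\gamma_j\le K\Big(\gamma_{j-1}+\sqrt{R_j(0)}+\sqrt{C_j(0)}\Big).\label{e:rec}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1: independent tables.} For $\rho=0$ all expectations factor. On the cut before the disclosure we thus have $\sum_uab=1$ and $\sum_u\sum_{x\in\sF}a_xb_x=\Phi_{j-1}$. By~\eqref{e:P1}, $\sum_{x\in\sF}b_x\le Db$. The choice of $S$ now gives $C_j(0)\le\sum_u\delta_ja\cdot Db=D\delta_j$. The choice of owners and Cauchy--Schwarz give
\[
R_j(0)=\sum_u\sum_{y\in S}\min(ab_y,a_yb)\le\sum_u\sum_{y\in S}\sqrt{ab}\,\sqrt{a_yb_y}\le\sqrt{q/\delta_j}\,\sqrt{\Phi_{j-1}} .
\]

\emph{Step 2: correlated tables.} We apply Lemma~\ref{l:interp} to the pairs $(\Pi_x\alpha_u,\pd_x\beta_u)$, where $u$ ranges over the cut and $x\in\sF\setminus S$. Parts (b) and (c) of Lemma~\ref{l:rect} show that we may take $\omega^2=\Lambda\gamma_{j-1}^2$. Next we apply it to the pairs $(\alpha_u,\pd_y\beta_u)$ with $y\in S^A$ together with the pairs $(\pd_y\alpha_u,\beta_u)$ with $y\in S^B$. Here we may take $\omega^2=2\Lambda\gamma_{j-1}^2$. So for all $\rho\le\rho_0$,
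\begin{equation}\label{e:CR}
\sqrt{C_j(\rho)}\le\sqrt{C_j(0)}+10\Lambda^{3/2}\gamma_{j-1},\qquad
\sqrt{R_j(\rho)}\le\sqrt{R_j(0)}+15\Lambda^{3/2}\gamma_{j-1}.
\end{equation}

\emph{Step 3: the disclosure.} Fix $\rho$, and let $\gamma'$ be the value of $\langle W(\alpha,\beta)\rangle^{1/2}_\rho$ after the disclosure. By Lemma~\ref{l:disclose},
\begin{equation}\label{e:gp}
\gamma'\le\gamma_{j-1}+20\Lambda^{3/2}\sqrt{R_j(\rho)}.
\end{equation}
A disclosure splits $u$ into positions $u'$ with the same $\alpha$ and $\beta$, and $\sum_{u'}\one_{u'}=\one_u$. Hence on the new cut, with its smaller free sets, we have $\langle\sum_{x\in\sF}|\Pi_x\alpha|^2|\pd_x\beta|^2\rangle_\rho=C_j(\rho)$. For the same reason the disclosure does not increase $\langle\sum_{x\in\sF}|\pd_x\alpha|^2|\pd_x\beta|^2\rangle_\rho$.

\emph{Step 4: the batch.} Now $\alpha$ is replaced by $O\alpha$, where the orthogonal operator $O$ depends only on the free entries of $H$. So $\pd_y(O\alpha)=O\pd_y\alpha$ for disclosed $y$, and~\eqref{e:query} gives
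\begin{equation}\label{e:Gnew}
G(O\alpha,\beta)=(O\otimes I)\Big(G(\alpha,\beta)+2\sum_{x\in\sF}e_x\otimes\pd_x\beta\Big),
\qquad |e_x|\le|\Pi_x\alpha|+2|\pd_x\alpha| .
\end{equation}
By~\eqref{e:width}, the quantity $\langle|G|^2\rangle_\rho^{1/2}$ increases by at most $2\sqrt q\,\big(\sqrt{C_j(\rho)}+2\gamma'\big)$. In $J$, only the terms with $x\in\sF$ change. By~\eqref{e:bbbv}, the quantity $\langle J\rangle_\rho^{1/2}$ increases by at most $\sqrt{C_j(\rho)}$. The same estimate for the sum over $\sF$ alone, at $\rho=0$, is the last inequality in~\eqref{e:ideal}. Altogether, after the batch,
\[
\langle W\rangle_\rho^{1/2}\le5\sqrt q\,\Big(\gamma'+\sqrt{C_j(\rho)}\Big).
\]
Substituting~\eqref{e:gp} and~\eqref{e:CR}, and using $q\le\Lambda$, we obtain~\eqref{e:rec}.
\end{proof}

\begin{theorem}[Decoupling]\label{t:decouple}
Let $0<\theta<1$ and $\delta_j=\theta^{d+1-j}$ for $0\le j\le d$. Suppose that $\gamma_0^2\le\delta_0$. Then the distributions of the final position of the auxiliary protocol, keys included, for $\rho=\rho_0$ and for $\rho=0$ are within
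\[
10\Lambda^2(3K)^d\,\theta^{1/4}
\]
in total variation.
\end{theorem}

\begin{proof}
Since $\Phi_0\le\delta_0$ and the thresholds increase, \eqref{e:ideal} gives $\sqrt{\Phi_{j-1}}\le j\sqrt{D\delta_{j-1}}$. Hence $R_j(0)\le d\sqrt{qD\theta}$, and $C_j(0)\le D\theta$. As $d^2qD\le D^3$, each of $\sqrt{R_j(0)}$ and $\sqrt{C_j(0)}$ is at most $\Lambda\theta^{1/4}$. Also $\gamma_0\le\theta^{1/4}$. Induction with~\eqref{e:rec} yields $\gamma_j\le(3K)^j\Lambda\theta^{1/4}$.

Only messages follow the last batch. So Lemma~\ref{l:interp} applies to the triples $(u,\alpha_u,\beta_u)$, with $u$ ranging over the final positions, $M=1$ and $\omega=\gamma_d$. Integrating its first inequality over $[0,\rho_0]$ bounds the total variation by $10\Lambda\gamma_d$.
\end{proof}

\subsection{The eavesdropper}

It remains to arrange that $\gamma_0$ is small. Eve does this with some preliminary queries. The following lemma is proved in Section~\ref{s:prep}.

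\begin{lemma}\label{l:prep}
For all $\delta_0,\epsilon_0\in(0,1)$ there is a decision tree of depth $(q/(\epsilon_0\delta_0))^{O(1)}$ that, with probability at least $1-\epsilon_0$ over $H$, reaches a \emph{good} leaf. A leaf is good if the protocol obtained by fixing the queried entries to their values has $\gamma_0^2\le\delta_0$, for every $\rho_0<1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put
\[
\epsilon_0=\frac\epsilon5,\qquad \eta=\frac{\epsilon_0^2}{36q^3},\qquad \rho_0=1-2\eta,\qquad
\theta=\Big(\frac{\epsilon_0}{10\Lambda^2(3K)^d}\Big)^4,\qquad\delta_j=\theta^{d+1-j}.
\]
Then $\Lambda$ and $K$ are $(q/\epsilon)^{O(1)}$, and $1/\delta_0=(q/\epsilon)^{O((d+1)^2)}$.

\smallskip

\emph{Eve's strategy.} She first runs the tree of Lemma~\ref{l:prep}. If the leaf is not good, she outputs an arbitrary key. Otherwise we condition on the leaf and regard the queried entries as constants. From now on $H$ denotes the rest of the table, which is uniform.

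Eve draws independent signs $Z_x$ with $\Pr[Z_x=-1]=\eta$, and defines $H'_x=Z_xH_x$. The tables $H$ and $H'$ are $\rho_0$-correlated, and one query gives her an entry of either. She goes through the real transcript and builds the corresponding position of the auxiliary protocol. At each disclosure she computes $S^A$ and $S^B$, and she reads $H$ on $S^A$ and $H'$ on $S^B$. This takes at most $dq/\delta_1$ queries in all.

Let $u$ be the position she has reached just before the keys are measured. She draws $z_E$ from the distribution of $z_A$ given $u$ in the auxiliary protocol with $\rho=0$. (If $u$ has probability zero there, her output is arbitrary.) Her total number of queries is $(q/\epsilon)^{O((d+1)^2)}$.

\smallskip

\emph{The real protocol is close to the auxiliary one.} Fix $H$ and $Z$. In both protocols, the position is the same function of the transcript. Keep the transcript in a register, so that each protocol becomes a sequence of isometries. The two sequences differ only in the batches, of which there are at most $3q$, counting the preparation. In the auxiliary protocol, each batch uses a table that may depend on the transcript but agrees with $H$ wherever $Z_x=1$.

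Let $v_i$ be the global state of the \emph{real} protocol before the $i$-th batch. Let $P_Z$ be the sum of that batch's projections $P_T$, controlled by the transcript, over the sets $T$ that contain an $x$ with $Z_x=-1$. Replacing the batches one at a time shows that the two final states are at distance at most $2\sum_i|P_Zv_i|$. The vector $v_i$ does not depend on $Z$, so $\E_Z|P_Zv_i|^2\le q\eta$. The expected distance is thus at most $6q\sqrt{q\eta}=\epsilon_0$. The distance between two unit vectors bounds the total variation between the outcomes of any measurement on them. Hence the real distribution of $(u,z_A,z_B)$ is within $\epsilon_0$ of its distribution in the auxiliary protocol with $\rho=\rho_0$.

\smallskip

\emph{Conclusion.} By Theorem~\ref{t:decouple}, the real distribution of $(u,z_A,z_B)$ is within $2\epsilon_0$ of the one for $\rho=0$. The same then holds for $(u,z_E,z_B)$, since $z_E$ is drawn from $u$ by a fixed rule. For $\rho=0$, the probability of $(u,z_A,z_B)$ is
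\[
\E\big[\one^A_u\,|\alpha_{u,z_A}|^2\big]\cdot\E\big[\one^B_u\,|\beta_{u,z_B}|^2\big],
\]
where $\alpha_{u,z_A}$ and $\beta_{u,z_B}$ are the states after the final measurements. So in that case the keys are independent given $u$, and $(u,z_A,z_B)$ and $(u,z_E,z_B)$ have the same distribution. In the real protocol they are therefore within $4\epsilon_0$. Averaging over the leaves, and adding $\epsilon_0$ for those that are not good, gives the bound $5\epsilon_0=\epsilon$.
\end{proof}

\section{Several technical lemmas}\label{s:technical}

For a position $u$, we write
\[
|\nabla f|^2=\sum_{x\notin\sA}|\pd_xf|^2\quad\text{for polynomials in }H,\qquad
|\nabla g|^2=\sum_{x\notin\sB}|\pd_xg|^2\quad\text{for polynomials in }H'.
\]
Condition on $H$ and on the entries of $H'$ in $\sB$. By~\eqref{e:P1}, if $g$ has degree at most $D$ and $h\ge0$, then
\begin{equation}\label{e:grad}
\E_\rho\big[\one_u\,h(H)\,|\nabla g|^2\big]\le\Lambda\,\E_\rho\big[\one_u\,h(H)\,|g|^2\big].
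\end{equation}
The symmetric inequality holds for $f$.

\subsection{Proof of Lemma~\ref{l:interp}}\label{s:interp}

Consider one triple $(u,f,g)$, and let $m(\rho)=\E_\rho[\one_u|f|^2|g|^2]$. We apply~\eqref{e:interp} to $\varphi=\one^A|f|^2$ and $\psi=\one^B|g|^2$.

For $x\in\sF$, the indicators do not depend on entry $x$. For $y\in\sA$, we have $\pd_y\psi=\one^B\pd_y|g|^2$, which does not depend on $H'_y$. Moreover, $\pd_y\varphi$ is the average of $H_y\varphi$ over $H_y$. So $\E_\rho[\pd_y\varphi\,\pd_y\psi]=\E_\rho[H_y\varphi\,\pd_y\psi]$. The case $y\in\sB$ is symmetric. Therefore $m'(\rho)=\E_\rho[\one_uY]$, where
\[
Y=\sum_{x\in\sF}\pd_x|f|^2\,\pd_x|g|^2+\sum_{y\in\sA}H_y|f|^2\,\pd_y|g|^2+\sum_{y\in\sB}H'_y|g|^2\,\pd_y|f|^2 .
\]
Expanding by~\eqref{e:leibniz}, we get $Y=2\langle f\otimes g,G\rangle+Y_1$, with
\[
|Y_1|\le4\sum_{x\in\sF}|f|\,|\pd_xf|\,|\pd_xg|^2+4\sum_{x\in\sF}|g|\,|\pd_xg|\,|\pd_xf|^2+4J .
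\]
Let $L=|f|^2|\nabla g|^2+|\nabla f|^2|g|^2+|\nabla f|^2|\nabla g|^2$. Then $J\le L$, and by Cauchy--Schwarz,
\[
|Y_1|\le4\sqrt J\,\big(|f||\nabla g|+|\nabla f||g|+\sqrt L\big)\le10\sqrt{JL}.
\]
Inequality~\eqref{e:grad} and its symmetric form give $\E_\rho[\one_uL]\le(2\Lambda+\Lambda^2)m\le3\Lambda^2m$. Hence
\[
|m'|\le2\sqrt{m\,\E_\rho[\one_u|G|^2]}+10\sqrt3\,\Lambda\sqrt{m\,\E_\rho[\one_uJ]}\le20\Lambda\sqrt{m\,\E_\rho[\one_uW]} .
\]
Summing over the family and applying Cauchy--Schwarz once more proves the first inequality of the lemma. It implies that, for every $s>0$, the derivative of $\sqrt{M+s}$ is at most $10\Lambda\omega$. Integrating and letting $s\to0$ proves the second. \qed

\subsection{Proof of Lemma~\ref{l:disclose}}\label{s:disclose}

Fix $\rho$ and write $R=R_j(\rho)$. On the cut before the disclosure, let $\|X\|=\langle|X|^2\rangle_\rho^{1/2}$. The positions $u'$ into which $u$ splits all have the same sets $\sA,\sB,\sF$ and the same $\alpha,\beta$. So they have the same functions $G_{u'}$ and $J_{u'}$. Since $\sum_{u'}\one_{u'}=\one_u$, we can carry out all estimates on the cut before the disclosure.

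By the definition of $J$, the disclosure increases $\langle J\rangle_\rho$ by at most $R$. The change in $G$ is $X^A+X^B$, where
\[
X^A=V-2\sum_{y\in S^A}\pd_y\alpha\otimes\pd_y\beta,\qquad V=\sum_{y\in S^A}H_y\,\alpha\otimes\pd_y\beta,
\]
and $X^B$ is the symmetric expression for $S^B$. We show that $\|X^A\|\le9\Lambda^{3/2}\sqrt R$. The same bound then holds for $X^B$, and the lemma follows by the triangle inequality.

Let $Q=\sum_{y\in S^A}|\pd_y\alpha||\pd_y\beta|$. We have $Q^2\le|\nabla\alpha|^2\sum_{y\in S^A}|\pd_y\beta|^2$, so the symmetric form of~\eqref{e:grad} gives
\begin{equation}\label{e:Q}
\|Q\|\le\sqrt{\Lambda R}.
\end{equation}

To estimate $V$, we use the identity $\sigma H_y=\xi_y+\rho\,\xi'_y$. We also write $\alpha=\alpha^{(y)}+\sigma\xi_y\,\pd_y\alpha$, where $\alpha^{(y)}$ is the polynomial $\alpha$ with $\rho H'_y$ substituted for $H_y$. Then
\[
\sigma V=\rho\sum_{y\in S^A}\xi'_y\,\alpha\otimes\pd_y\beta
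+\sum_{y\in S^A}\xi_y\,\alpha^{(y)}\otimes\pd_y\beta
+\sum_{y\in S^A}\sigma\xi_y^2\,\pd_y\alpha\otimes\pd_y\beta .
\]
We bound the three sums in turn.
\begin{itemize}
\item Condition on $H$ and on the entries of $H'$ in $\sB$. The vector $\alpha\otimes\pd_y\beta$ does not depend on $H'_y$. By~\eqref{e:P2}, the first sum has norm at most $\sqrt{(D+1)R}$.
\item Condition on $H'$ and on the entries of $H$ in $\sA$. Then $\alpha^{(y)}$ is the average of $\alpha$ over $H_y$. It does not depend on $H_y$, and $\E|\alpha^{(y)}|^2\le\E|\alpha|^2$. By~\eqref{e:P2}, the second sum also has norm at most $\sqrt{(D+1)R}$.
\item Since $|\xi_y|\le2/\sigma$, the third sum has norm at most $(4/\sigma)\|Q\|$.
\end{itemize}
Using $D/\sigma^2\le\Lambda$ and~\eqref{e:Q}, we obtain $\|V\|\le(2\sqrt{2\Lambda}+4\Lambda^{3/2})\sqrt R\le7\Lambda^{3/2}\sqrt R$. Hence $\|X^A\|\le\|V\|+2\|Q\|\le9\Lambda^{3/2}\sqrt R$. \qed

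\subsection{Proof of Lemma~\ref{l:prep}}\label{s:prep}

The first step below is the simulator of~\cite{BDST26}, and the second is the argument of~\cite{CKT26,Coj26}. We repeat both for completeness.

Let $\alpha_i(H)$ be Alice's state before the $i$-th query of her preparation, and let $\Pi_x$ refer to that query. Her \emph{query weights} are $w^A_x(H)=\sum_i|\Pi_x\alpha_i|^2$, and $\sum_xw^A_x\le q$. Define $w^B_x$ in the same way for Bob. By~\eqref{e:bbbv} and Cauchy--Schwarz, every state $f$ that occurs in Alice's preparation, including the last one, satisfies
\begin{equation}\label{e:weights}
|\pd_xf|^2\le q\,w^A_x .
\end{equation}
The same holds for Bob.

\smallskip

\emph{Step 1: the tree.} Let $\tau\in(0,1)$ be a threshold to be chosen. While some unqueried $x$ has $\E[w^A_x+w^B_x\mid\text{answers so far}]>\tau$, query such an $x$. The sum of these conditional expectations over the unqueried entries starts at no more than $2q$, and each query lowers it by more than $\tau$ in expectation. So the expected number of queries is at most $2q/\tau$. We cut the process off after $\lceil2q/(\tau\epsilon_0)\rceil$ queries. With probability at least $1-\epsilon_0$ it has ended by itself. Condition on a leaf where it has. Below, $x$ and $y$ range over the unqueried entries, for which $\E w^A_x\le\tau$ and $\E w^B_x\le\tau$.

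\smallskip

\emph{Step 2: the weights are small for most tables.} For signs $s_x$, let $p=\sum_xs_xw^A_x$. This is a polynomial of degree at most $2q$ with values in $[-q,q]$. For a batch of width $1$ and unit vectors $v,v'$, we have $\sum_x\big||\Pi_xv|^2-|\Pi_xv'|^2\big|\le2|v-v'|$. Together with~\eqref{e:weights}, this gives
\[
|\pd_yp|\le\sum_i2|\pd_y\alpha_i|\le2q\sqrt{q\,w^A_y}.
\]
Thus $g=(p+q)/(2q)$ takes values in $[0,1]$ and satisfies $\E(\pd_yg)^2\le q\tau$ for all $y$. By Theorem~\ref{t:AA}, $\Var(g)=O((q^7\tau)^{2/5})$, and so $\Var(p)=O(q^5\tau^{2/5})$. The average of $\Var(p)$ over random signs is $\sum_x\Var(w^A_x)$. Also $\sum_x(\E w^A_x)^2\le q\tau$. Hence $\E\sum_x(w^A_x)^2=O(q^5\tau^{2/5})$, and likewise for Bob. Put $X=\sum_xw^A_x(H)\,w^B_x(H')$. By Cauchy--Schwarz,
\[
\E_\rho X=O(q^5\tau^{2/5})\qquad\text{for every }\rho .
\]

\emph{Step 3: the value of $W$ at the root.} Let $\alpha$ and $\beta$ be the prepared states. Nothing has been disclosed yet, so $J(\alpha,\beta)\le q^2X$ by~\eqref{e:weights}. To bound $G$, keep $\beta$ fixed and follow Alice's preparation. Her initial state does not depend on $H$, so $G$ starts at $0$. Her isometries preserve $|G|$. At each query, formula~\eqref{e:Gnew} holds with $|e_x|\le3\sqrt{qw^A_x}$. By~\eqref{e:width} for width $1$, the query increases $|G|$ by at most $6q\sqrt X$. So $|G(\alpha,\beta)|\le6q^2\sqrt X$, and $W(\alpha,\beta)\le37q^4X$.

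We conclude that $\gamma_0^2=O(q^9\tau^{2/5})$. Taking $\tau$ to be a small constant times $(\delta_0/q^9)^{5/2}$ completes the proof. \qed

\section{Final comments}\label{s:final}

\subsection{Encryption with a quantum secret key}

Consider a public-key encryption scheme with a classical public key, a classical ciphertext and an arbitrary quantum secret key. Let key generation make any $q$ adaptive queries, and let encryption and decryption together use $d$ batches. Key generation is then Alice's preparation, and a uniformly random plaintext bit is Bob's key. By Theorem~\ref{t:main}, the plaintext can be recovered with $(q/\epsilon)^{O((d+1)^2)}$ classical queries, with a success probability at most $\epsilon$ below that of honest decryption. This covers the memory left open in~\cite{Coj26}, provided that encryption and decryption have bounded depth.

\subsection{The role of the Aaronson--Ambainis theorem}

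Theorem~\ref{t:AA} is used only for the preparation. If a protocol has bounded query depth from start to finish, we can count all its batches as online. Then $\gamma_0=0$, and the proof uses only the elementary facts of Section~\ref{s:prelim}. In that case Eve's own queries are non-adaptive within each disclosure.

\subsection{Where the depth enters}

The parameter $d$ is paid for twice. First, each batch multiplies $\gamma_j$ by $K$, because a correlation between the states can steer the next queries towards common entries. In the preparation, Theorem~\ref{t:AA} prevents this growth. We do not know how to apply it later, because a state conditioned on a long transcript need not be the output of an algorithm with few queries.

Second, the thresholds have to grow from one batch to the next. An entry on which both states depend to a similar degree has no good owner. The gap between $\delta_{j-1}$ and $\delta_j$ is what makes the total cost $R_j(0)$ of such entries small.

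\subsection{Open problems}

\begin{openq}
Can the number of Eve's queries in Theorem~\ref{t:main} be made polynomial in $q$, $d$ and $1/\epsilon$? This would fully answer the question of Hosoyamada and Yamakawa.
\end{openq}

\begin{openq}
Is there such a polynomial attack at least when one party makes only classical queries? One is known for perfect agreement~\cite{ACC22} and for a constant number of rounds~\cite{KNVY26}.
\end{openq}

\end{document}
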